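\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hd}{\Diamond_h}
\newcommand{\vd}{\Diamond_v}
\newcommand{\hb}{\Box_h}
\newcommand{\vb}{\Box_v}
\newcommand{\Lh}{\mathsf L_h}
\newcommand{\Lv}{\mathsf L_v}
\newcommand{\EP}{(\Lh\times\Lv)^{\sf e}}
\newcommand{\EC}{[\Lh,\Lv]^{\sf e}}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\tF}{\mathsf F}
\newcommand{\tG}{\mathsf G}
\newcommand{\fin}{\mathtt{end}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Axiomatisability and Non-Axiomatisability for Expanding Products of Transitive Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

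\begin{abstract}
An expanding product combines a `horizontal' and a `vertical' modal logic, allowing the vertical frame to grow as one moves horizontally. Chopoghloo et al.\ recently showed that the usual axioms for expanding products are incomplete in several cases where the vertical logic is $\lo{GL}$, and asked whether the missing axioms can be supplied. We consider the 48 expanding products of $\lo{K4}$, $\lo{S4}$, $\lo{GL}$, $\lo{Grz}$ and their linear versions in which the horizontal logic is Noetherian or linear. We show that 8 of them are finitely axiomatisable, 24 are recursively but not finitely axiomatisable, and 16 are not recursively enumerable. In particular, when the vertical logic is $\lo{GL}$, one new axiom suffices for $\lo{Grz}$, an explicit infinite scheme suffices and no finite set does for $\lo{GL.3}$ and $\lo{Grz.3}$, and no recursive set of axioms exists for $\lo{K4.3}$ and $\lo{S4.3}$.
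\end{abstract}

\section{Introduction}

Products of modal logics describe structures with two independent dimensions, such as time and space. When both components are transitive, they are typically undecidable~\cite{products}. The expanding products $\EP$ of Kurucz and Zakharyaschev~\cite{KZ} relax the construction: the horizontal frame is thought of as a flow of time, and the vertical frame may acquire new points as time passes. Gabelaia et al.~\cite{pml} showed that this often restores decidability, for instance over finite flows of time. Their argument rests on Kruskal's theorem and does not produce axioms.

The obvious candidate for an axiomatisation is the \emph{expanding commutator} $\EC$. It is complete for many logics defined by Horn conditions, including all combinations of $\lo{K4}$ and $\lo{S4}$~\cite{mdml}. Chopoghloo, Fern\'andez-Duque, Joosten and Santiago-Fern\'andez~\cite{CFJS} studied the case $\Lv=\lo{GL}$. They proved that the commutator is complete if $\Lh$ is $\lo{K4}$ or $\lo{GL}$, and incomplete if $\Lh$ is $\lo{Grz}$ or lies between $\lo{K4.3}$ and $\lo{Grz.3}$. They then asked whether the expanding product is finitely axiomatisable when the commutator is incomplete, and whether it has a natural axiomatisation~\cite[Question~10.2]{CFJS}.

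In this paper, we decide both finite and recursive axiomatisability for the following family of logics. Call $\lo{K4}$, $\lo{S4}$, $\lo{GL}$, $\lo{Grz}$, $\lo{K4.3}$, $\lo{S4.3}$, $\lo{GL.3}$ and $\lo{Grz.3}$ the \emph{standard} logics. The last four are \emph{linear}, and those extending $\lo{GL}$ or $\lo{Grz}$ are \emph{Noetherian}.

\begin{thm}\label{main}
Let $\Lh$ and $\Lv$ be standard logics, with $\Lh$ Noetherian or linear.
\begin{enumerate}
\item $\EP$ is finitely axiomatisable if and only if $\Lh\in\{\lo{GL},\lo{Grz}\}$ and $\Lv$ is Noetherian.
\item If $\Lh$ is linear and exactly one of $\Lh,\Lv$ is Noetherian, then $\EP$ is not recursively enumerable. In all other cases it is recursively enumerable.
\item $\EP$ is axiomatised as in the following table, where $\lo{Cas}$ is a single formula and $\lo{Lin}$, $\lo{Lin}^*$ are the schemes of Section~\ref{sec:ax}.
\end{enumerate}
\begin{center}\upshape
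\begin{tabular}{l|l|l}
$\Lh$ & $\Lv$ Noetherian & $\Lv$ not Noetherian\\ \hline
$\lo{GL}$ & $\EC$ & r.e.\\
$\lo{Grz}$ & $\EC+\lo{Cas}$ & r.e.\\
$\lo{GL.3}$ & $\EC+\lo{Lin}$ & not r.e.\\
$\lo{Grz.3}$ & $\EC+\lo{Lin}^*$ & not r.e.\\
$\lo{K4.3}$, $\lo{S4.3}$ & not r.e. & $\EC+\lo{Lin}$
\end{tabular}
\end{center}
\end{thm}

The failure of finite axiomatisability extends to every $\Lh$ between $\lo{K4.3}$ and $\lo{Grz.3}$ or $\lo{GL.3}$ (Theorem~\ref{nfaLin}). The top left entry is included because it needs no separate proof: the case $\Lv=\lo{GL}$ is due to~\cite{CFJS}, and their method covers the other three, which they conjectured. For the eight logics marked `r.e.' we obtain an enumeration, but not a transparent axiom scheme.

Our completeness proofs for two Noetherian components follow the strategy of~\cite{CFJS}. Finite labelled trees are selected from the canonical model, each at the last point where its describing formula holds, and Kruskal's theorem makes the selection stop. What has to be added is a way to move strictly forward in reflexive time, and a way to schedule several requirements on one time line. The axiom $\lo{Cas}$ plays the role that the monadic Casari formula has for $\lo{Grz}$ combined with $\lo{S5}$~\cite{BBI,BK}.

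The closest precedents for our negative results concern other logics. Kurucz and Marcelino~\cite{KM} proved that certain full products with a linear component are not finitely axiomatisable. Fern\'andez-Duque~\cite{FDnfa} used large clusters to prove the same for dynamic topological logic, and we borrow that idea in Section~\ref{sec:nfaB}. Encoding unreliable computations in expanding frames is an established technique~\cite{pml,KWZ,HK}, and the observation that a computation which only loses information eventually makes no errors was exploited by Mayr~\cite{Mayr}. Kruskal's theorem was used to prove recursive enumerability in~\cite{KKWZ,FDre}.

\subsection*{Layout}
Section~\ref{sec:sem} fixes the semantics and Section~\ref{sec:ax} introduces the new axioms. Sections~\ref{sec:nfa} and~\ref{sec:nre} rule out finite and recursive axiomatisations, respectively. Sections~\ref{sec:can} and~\ref{sec:mom} prepare the completeness proofs, which are given in Section~\ref{sec:ext}. Section~\ref{sec:re} proves recursive enumerability in the remaining cases, and Section~\ref{sec:conc} collects the results and lists open problems.

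\section{Syntax and semantics}\label{sec:sem}

Formulas are built from propositional variables using $\neg$, $\wedge$, $\hd$ and $\vd$. Boxes are the duals of diamonds, and we write $\Diamond^+\varphi$ for $\varphi\vee\Diamond\varphi$ and $\Box^+\varphi$ for $\varphi\wedge\Box\varphi$. The reflexive closure of a relation $\prec$ is denoted by $\preceq$.

A transitive relation is \emph{Noetherian} if there is no infinite sequence $w_0\prec w_1\prec\cdots$ with $w_i\ne w_{i+1}$ for all $i$. The frames for $\lo{K4}$ are the transitive ones, and those for $\lo{S4}$ are also reflexive. The frames for $\lo{GL}$ and $\lo{Grz}$ are the Noetherian strict and reflexive partial orders, respectively. Frames for the linear logics are in addition \emph{weakly connected}: any two distinct successors of a point are comparable. We call a standard logic \emph{reflexive} if it extends $\lo{S4}$. See~\cite{CZ} for background.

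\begin{defn}
An \emph{expanding frame} consists of a frame $(T,\prec_h)$ of \emph{instants} and, for each $t\in T$, a frame $(W^t,\prec_v)$, the \emph{slice} at $t$, such that $W^t$ is a subframe of $W^s$ whenever $t\prec_h s$. We regard it as a bimodal Kripke frame on the pairs $(t,u)$ with $u\in W^t$, where $\hd$ changes the first coordinate along $\prec_h$ and $\vd$ changes the second along $\prec_v$. An \emph{expanding model} is a Kripke model on such a frame. The logic $\EP$ consists of the formulas valid on all expanding frames in which $T$ is a frame for $\Lh$ and each slice is a frame for $\Lv$.
\end{defn}

If both components are transitive, truth at $(t,r)$ is unaffected by keeping only the instants $s\succeq_h t$ and the points $u\succeq_v r$. We call the result the \emph{generated submodel}.

Each argument below uses a finite set $\Sigma$ of formulas closed under subformulas. A \emph{type} is a subset of $\Sigma$ that respects $\neg$ and $\wedge$, and the type of a point in a model is the set of members of $\Sigma$ true at it. A type $\theta'$ \emph{follows} $\theta$ if, for each $\hd\varphi\in\Sigma\setminus\theta$, neither $\varphi$ nor $\hd\varphi$ belongs to $\theta'$. This relation is transitive.

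Finite trees are rooted and strictly ordered by $<$, with the root at the bottom. A \emph{homomorphism} from a strict partial order to a frame is a map $h$ such that $w<w'$ implies $h(w)\prec_v h(w')$.

\begin{thm}[Kruskal~\cite{Kruskal}]\label{kruskal}
In any infinite sequence of finite trees labelled from a finite set, some tree admits an injective, order-preserving and label-preserving map into a later one.
\end{thm}

By giving roots a special label, we may require that the map sends root to root.

\section{Extending the expanding commutator}\label{sec:ax}

The commutator $\EC$ is the least normal bimodal logic containing $\Lh$ for $\hd$, $\Lv$ for $\vd$, and the formulas $\vd\hd p\to\hd\vd p$ and $\vd\hb p\to\hb\vd p$. It is contained in $\EP$~\cite{pml}. We take the L\"ob and Grzegorczyk axioms in the forms
\[
\Diamond p\to\Diamond(p\wedge\neg\Diamond p)\qquad\text{and}\qquad p\to\Diamond(p\wedge\Box(\Diamond p\to p)).
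\]
Our first additional axiom is
\[
\lo{Cas}:\qquad p\to\hd\Big(p\wedge\big[\vd(\neg q\wedge\hd q)\to\hd(\neg p\wedge\vd q)\big]\Big).
\]

The others are indexed by trees. Given a finite tree $S$ with root $r$ and a formula $\varphi_w$ for each node $w$, define
\[
\langle S\rangle(\varphi_w):=\varphi_r\wedge\bigwedge_{c\text{ a child of }r}\vd\langle S_c\rangle(\varphi_w),
\]
where $S_c$ is the subtree at $c$. If $\prec_v$ is transitive, this formula holds at $x$ just when there is a homomorphism $h$ on $S$ with $h(r)=x$ and $h(w)\Vdash\varphi_w$ for all $w$.

Now fix also a list of nodes $w_1,\dots,w_n$, where $n\ge1$ and repetitions are allowed. Write $\langle S\rangle(\varphi_w;\chi_i)$ for the formula above in which the node $w$ carries $\varphi_w\wedge\bigwedge_{w_i=w}\chi_i$. Put $q_{jj}:=q_j$, and $q_{ij}:=\hd^+q_i$ for $i\ne j$. The schemes $\lo{Lin}$ and $\lo{Lin}^*$ have one axiom for each tree and list:
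\begin{align*}
\lo{Lin}:\quad&\langle S\rangle(\hb p_w;\hd q_i)\to\bigvee_{j=1}^n\hd\langle S\rangle(p_w;q_{ij}),\\
\lo{Lin}^*:\quad&p\to\hd\Big(p\wedge\big[\langle S\rangle(\hb p_w;\neg q_i\wedge\hd q_i)\to\hd\big(\neg p\wedge\langle S\rangle(p_w;\hd q_i)\big)\big]\Big).
\end{align*}
Informally, $\lo{Lin}$ says that among finitely many pending events, one happens first.

\begin{prop}\label{sound}
Over expanding frames with transitive slices, $\lo{Cas}$ is valid if the instants form a $\lo{Grz}$-frame, $\lo{Lin}$ if they form a $\lo{K4.3}$-frame, and $\lo{Lin}^*$ if they form a $\lo{Grz.3}$-frame.
\end{prop}
\begin{proof}
For $\lo{Lin}$, take a homomorphism witnessing the antecedent, and instants $s_i$ witnessing the formulas $\hd q_i$. Some $s_j$ satisfies $s_j\preceq_h s_i$ for all $i$. The same homomorphism witnesses $\langle S\rangle(p_w;q_{ij})$ at $s_j$.

For the other two, suppose that $(t_0,u)\Vdash p$, and choose a maximal $t\succeq_h t_0$ with $(t,u)\Vdash p$. Then $p$ fails at $u$ at every strictly later instant. At $t$, any formula $\neg q\wedge\hd q$ that holds at some point is witnessed by a strictly later instant. This proves $\lo{Cas}$. For $\lo{Lin}^*$, use the earliest of the $n$ witnesses.
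\end{proof}

\section{Logics with no finite axiomatisation}\label{sec:nfa}

Both proofs in this section have the same outline. Suppose that $\EP$ is finitely axiomatisable. Let $\alpha$ be the conjunction of the axioms, and let $n$ be the number of subformulas of $\alpha$ of the form $\vd\psi$. We choose a formula $\lambda\in\EP$ depending on $n$. A derivation of $\lambda$ uses finitely many substitution instances $\alpha^s$, so $\lambda$ holds throughout any Kripke model throughout which these instances hold. We let $\Sigma$ consist of the subformulas of $\lambda$ and of these instances, and build a Kripke model contradicting this. The instances are checked as follows.

\begin{lem}\label{transfer}
Let $\alpha$ be valid on an expanding frame $\mathfrak F$, and let $g$ map the points of $\mathfrak F$ into a Kripke model $\mathcal M$. Suppose that for each point $y$, each $i\in\{h,v\}$ and each subformula $\Diamond_i\psi$ of $\alpha$,
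\[
g(y)\Vdash\Diamond_i\psi^s\quad\text{iff}\quad g(z)\Vdash\psi^s\text{ for some $i$-successor $z$ of $y$}.
\]
Then $\alpha^s$ holds at every point in the range of $g$.
\end{lem}
\begin{proof}
Make a variable $p$ true at $y$ iff $g(y)\Vdash p^s$. By induction, a subformula $\psi$ of $\alpha$ holds at $y$ iff $g(y)\Vdash\psi^s$.
\end{proof}

\subsection{Linear time}

\begin{thm}\label{nfaLin}
Suppose that $\Lh\supseteq\lo{K4.3}$ and that each of the normal logics $\Lh,\Lv$ is contained in $\lo{GL.3}$ or in $\lo{Grz.3}$. Then $\EP$ is not finitely axiomatisable.
\end{thm}

For each component, read finite linear orders strictly if that component is contained in $\lo{GL.3}$, and reflexively otherwise. A \emph{grid} is an expanding model in which the instants and all slices are finite linear orders, read in this way. Thus $\alpha$ is valid on the frames of all grids.

Let $a,p,q$ be variables; all others will be false in our models. Put
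\begin{align*}
\tau_0(\psi)&:=\vd\psi,\qquad\tau_{k+1}(\psi):=\vd\big(\hb^+\neg a\wedge\vd(\hb^+a\wedge\tau_k(\psi))\big),\\
\lambda_k&:=\hd p\wedge\tau_k(\hd q)\to\hd\big(p\wedge\tau_k(\hd^+q)\big)\vee\hd\big(\hd^+p\wedge\tau_k(q)\big).
\end{align*}
The formula $\lambda_0$ is the one used in~\cite[Theorem~4.1]{CFJS}. Each $\lambda_k$ belongs to $\EP$. Indeed, the instants witnessing $p$ and $q$ are equal or comparable, and the vertical path witnessing $\tau_k$ is still present at the earlier of the two. We take $\lambda:=\lambda_k$ with $k=n+1$.

The \emph{future} of a point $u$ in the first slice of a grid is the set of types that $u$ has at the instants strictly after the first. By induction on formulas, the type of $u$ at the first instant is determined by the variables true at $u$, its future, and the set of types of the points strictly above $u$.

Call a word $F_1\cdots F_m$ of sets of types \emph{available} if it lists, from bottom to top, the futures in the first slice of some grid. Futures are unaffected by deleting points from the first slice or changing the valuation there. In particular, nonempty (scattered) subwords of available words are available. We may also \emph{shift} a grid, by placing before its first instant a new one whose slice is a nonempty subset of the old first slice. The new future of a retained point is its old future together with its old type.

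A pair $(F_0,F_1)$ of sets of types is \emph{admissible} if the types in $F_0$ contain no variable, and those in $F_1$ contain $a$ and no other variable. An admissible pair is \emph{abundant} if $(F_0F_1)^m$ is available for all $m\ge1$. Grids with one instant show that $(\emptyset,\emptyset)$ is abundant. Fix an abundant pair $(F_0,F_1)$ that is maximal under componentwise inclusion.

We describe points of a first slice by four letters. The letters $0$, $P$ and $Q$ stand for points with future $F_0$ at which, respectively, no variable, only $p$, and only $q$ is true. The letter $1$ stands for a point with future $F_1$ at which only $a$ is true. Every nonempty word in these letters describes the first slice of some grid, and the type of a point depends only on the suffix that starts at it.

The set of types occurring in $(01)^m$ grows with $m$, so it is constant for all $m\ge d$, for some $d$. Hence, for a nonempty word $x$, the type of the first point of $x(01)^m$ is the same for all $m\ge d$. Denote it by $[x]$.

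\begin{lem}\label{recur}
For $i\in\{0,1\}$ and every word $x$ over $\{0,1,P,Q\}$, we have $[ix]\in F_i$.
\end{lem}
\begin{proof}
Shift a grid with first slice $(01)^{m+d}$, retaining the lowest $2m$ points. As $m$ is arbitrary, $(F_0\cup\{[01]\},F_1\cup\{[1]\})$ is abundant. By maximality, $[01]\in F_0$ and $[1]\in F_1$.

Now fix $i$ and $x$. Call an admissible pair $(G_0,G_1)$ \emph{good} if $G_0\supseteq F_0$, $G_1\supseteq F_1$ and $[ix]\in G_i$. We show by induction on $j$ that for every $m \geq 1$ there is an available word $z(F_0F_1)^m$ in which $z$ is a concatenation of $j$ good pairs. The case $j=0$ is abundance.

For the inductive step, apply the hypothesis with a much larger $m$, and pass to a subword. This gives a grid with first slice
\[
z\;0\,i\,x\,0\,1\;(01)^{m+d},
\]
where in $z$ we make $a$ true at the second point of each pair, and nothing else true. Shift this grid, retaining the following points:
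\begin{itemize}
\item all of $z$, whose pairs remain good;
\item the displayed letter $i$, together with the $0$ preceding it if $i=1$, or with the $1$ in the block $x01$ that follows $x$ if $i=0$;
\item the lowest $m$ of the last $m+d$ pairs.
\end{itemize}
The letter $i$ has type $[ix]$, so the second item gives a new good pair. By the first paragraph, the points in the third item still have futures $F_0$ and $F_1$. This completes the induction.

There are only finitely many good pairs, so by the pigeonhole principle one of them is abundant. By maximality it is $(F_0,F_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nfaLin}]
Let $\mathfrak A$ be a grid with first slice $P(01)^nQ(01)^d$. Let $\mathfrak B$ be obtained by shifting a grid with first slice $(01)^kQ(01)^d$, retaining the lowest $2k+1$ points. We continue to refer to these points by their letters. At the new first instant of $\mathfrak B$, make $a$ true at the points with letter $1$, and nothing else true. By Lemma~\ref{recur}, the points with letters $0$, $1$ and $Q$ have futures $F_0$, $F_1$ and $F_0\cup\{[Q]\}$, respectively.

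Let $\mathcal M$ be the disjoint union of $\mathfrak A$ and $\mathfrak B$ with one more point $r$, at which no variable holds. The horizontal successors of $r$ are the pairs $(t,P)$ for all instants $t$ of $\mathfrak A$. Its vertical successors are the points of the first slice of $\mathfrak B$. Add a loop at $r$ for each component that is read reflexively.

The antecedent of $\lambda_k$ holds at $r$. Among the horizontal successors of $r$, the formula $\hd^+p$ holds only at $P$ at the first instant of $\mathfrak A$, and at $r$ itself if there is a loop. At the former, $\tau_k(\hd^+q)$ fails, since it requires $k$ points with letter $1$ below $Q$. At $r$, both $p$ and $\tau_k(q)$ fail. So $\lambda_k$ is false at $r$.

Each instance $\alpha^s$ holds throughout $\mathfrak A$ and $\mathfrak B$, so it remains to check it at $r$. For each subformula $\vd\psi$ of $\alpha$, select the highest point of the first slice of $\mathfrak B$ that satisfies $\psi^s$, if there is one. At most $n$ points are selected. They can therefore be matched, preserving order and letters, with points in the part $(01)^nQ$ of the first slice of $\mathfrak A$. Match $r$ with $P$.

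Shift $\mathfrak A$, retaining the matched points. Let $g$ be the identity on $\mathfrak A$ and send each point of the new slice to its match. By Lemma~\ref{recur}, a point of the new slice with letter $0$, $1$ or $Q$ has future $F_0$, $F_1$ or $F_0\cup\{[Q]\}$, just as its match does. The later points on the line of $P$ are exactly the horizontal successors of $r$ other than $r$. This gives the hypothesis of Lemma~\ref{transfer} for $\hd$, and the choice of highest witnesses gives it for $\vd$. Hence $\alpha^s$ holds at $r$, a contradiction.
\end{proof}

\subsection{Noetherian branching time}\label{sec:nfaB}

\begin{thm}\label{nfaBr}
If $\Lh\in\{\lo{GL},\lo{Grz}\}$ and $\lo{K4}\subseteq\Lv\subseteq\lo{S4.3}$, then $\EP$ is not finitely axiomatisable.
\end{thm}
\begin{proof}
Put $k=n+2$, and take variables $q$ and $a_i$ for $i\in\mathbb Z_k$. We call the elements of $\mathbb Z_k$ \emph{colours}. Let $\lambda$ be the negation of
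\[
\vb^+\bigwedge_i\vd\hb^+a_i\ \wedge\ \hd(q\wedge a_0)\ \wedge\ \hb\vb^+\bigwedge_i\big(q\wedge a_i\to\vb(a_{i+1}\to\neg q\wedge\hd q)\big).
\]
Suppose that this conjunction holds at $(t,u_0)$. There are $u_0\prec_v u_1\prec_v\cdots$ in $W^t$ with $\hb^+a_j$ true at $(t,u_j)$ for $j\ge1$, reading indices of variables modulo $k$. There is also $t_0\succ_h t$ with $(t_0,u_0)\Vdash q\wedge a_0$. Given $(t_j,u_j)\Vdash q\wedge a_j$, the last conjunct yields $t_{j+1}\succ_h t_j$, distinct from $t_j$, with $(t_{j+1},u_{j+1})\Vdash q\wedge a_{j+1}$. This is impossible in Noetherian time, so $\lambda\in\EP$.

In what follows, slices are reflexive linear orders, and orders of instants are read strictly or reflexively according to $\Lh$. Let $B_j$ be a chain of type $\omega$ that runs cyclically through all colours except $j\bmod k$. Let $W$ be the linear order $\cdots+B_2+B_1+B_0$. An infinite increasing sequence in $W$ eventually stays in one block, and from then on it misses a colour.

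Define an expanding model $\mathfrak N$ all of whose slices are $W$. Its instants are the finite increasing sequences $(x_0,\dots,x_{m-1})$ in $W$ such that $x_j$ has colour $j\bmod k$, ordered by extension. This order is Noetherian. Make $a_i$ true at the points of colour $i$, and make $q$ true at $(t,x)$ iff $x$ is the last entry of $t$. The implications in the last conjunct above hold throughout $\mathfrak N$.

For $x\in W$, let $F(x)$ be the set of types of the pairs $(t,x)$. Choose $j_0$ such that every combination of a colour and a value of $F$ that occurs in $W':=\bigcup_{j\ge j_0}B_j$ occurs in infinitely many blocks. Obtain $\mathcal M$ from $\mathfrak N$ by adding points $r_i$, for $i\in\mathbb Z_k$, which form a vertical cluster. Only $a_i$ is true at $r_i$. The horizontal successors of $r_i$ are all $(t,x)$ with $x\in W'$ of colour $i$, and $r_i$ itself if $\Lh=\lo{Grz}$. Then $\lambda$ fails at $r_0$.

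Each $\alpha^s$ holds throughout $\mathfrak N$; we check it at $r_i$. Choose a set $S$ of at most $n+1<k$ colours that contains $i$ and, for each subformula $\vd\psi$ of $\alpha$, some $j$ with $r_j\Vdash\psi^s$ if there is one. Let $C$ be a chain of type $\omega$ running cyclically through $S$. For each colour-preserving order embedding $e\colon C\to W'$, take a copy of $\mathfrak N$ in which each $e(c)$ is renamed $c$. Place a new instant with slice $C$ before all these copies. The result is an expanding frame for $\EP$. Let $g$ map each copy onto $\mathfrak N$, and map each point of colour $j$ in the new slice to $r_j$.

The hypothesis of Lemma~\ref{transfer} holds for $\vd$ by the choice of $S$. For $\hd$, it suffices to show that if $c\in C$ and $x\in W'$ have the same colour, then $F(e(c))=F(x)$ for some $e$. Send $c$ to a point $x'$ with the same colour and the same value of $F$ as $x$, lying in a block $B_l$ with $l\ge j_0+k$. One of the blocks $B_{l-k},\dots,B_{l-1}$, all of which lie above $x'$, contains every colour in $S$. So does some block below $x'$. These two blocks accommodate the rest of $C$. Hence $\alpha^s$ holds at $r_i$, a contradiction.
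\end{proof}

\section{Logics with no recursive axiomatisation}\label{sec:nre}

\begin{thm}\label{nre}
Let $\Lh,\Lv$ be standard logics such that $\Lh$ is linear and exactly one of them is Noetherian. Then $\EP$ is $\Pi^0_1$-hard, and so not recursively enumerable.
\end{thm}

This is compatible with the decidability results of~\cite{pml} for finite flows of time, since the flows below are infinite. We reduce Post's correspondence problem, which is $\Sigma^0_1$-complete~\cite{Post}, to satisfiability. Expanding domains only allow us to say that one word is a subword of a later one. We will therefore force a sequence of candidate solutions that is infinite towards the past. Far enough back, the candidates stop shrinking, and the subword relations become equalities.

Fix an instance $(x_l,y_l)_{l\le k}$ consisting of pairs of nonempty words. By inserting a fresh separator after each letter, we may assume that adjacent letters differ in any concatenation of these words.

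In this section we write $\tF,\tG,\Diamond,\Box$ for $\hd^+,\hb^+,\vd^+,\vb^+$ and use no other modalities, so only the reflexive closures of the relations matter. Given a model of such a formula, pass to the generated submodel. Then replace each horizontal cluster with more than one element by a linear order in which each of its members recurs cofinally, copying slices and valuations. This preserves truth. We may thus assume that the instants form a linear order $\le$, and that the formula holds at $(t_0,r)$, where $t_0$ is the first instant and $r$ is below every point of every slice.

\subsection{Reading time as a word}

For $c\in\{0,1\}$, let
\[
P_c:=\{(c,0),(c,1)\},\qquad R_c:=\{(c,l,m):l\le k,\ 1\le m\le|x_ly_l|\}.
\]
Put $P:=P_0\cup P_1$, $R:=R_0\cup R_1$ and $\Gamma:=P\cup R\cup\{\fin\}$. The second entry of a letter in $P$ is its \emph{bit}. Let $R_c^{0,d}$ be the set of $(c,l,m)$ such that $m\le|x_l|$ and the $m$th letter of $x_ly_l$ is $d$. Define $R_c^{1,d}$ in the same way with $m>|x_l|$. Draw an edge from $(c,l,m)$ to $(c,l,m+1)$ if $m<|x_ly_l|$, and from $(c,l,|x_ly_l|)$ to $\fin$ and to every $(c',l',1)$. There are no loops.

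We use the letters of $\Gamma$ as variables, and a set of letters stands for their disjunction. Consider the formulas
\begin{gather}
\tG\bigvee_{a\in\Gamma}\Box\Big(a\wedge\bigwedge_{b\ne a}\neg b\Big),\label{letters}\\
P\wedge\tG(\neg P\to\tG\neg P)\wedge\tF\,\fin\wedge\tG(\fin\to\tG\,\fin),\label{phases}\\
\tG\bigwedge_{a\in R}\Big(a\to\bigvee_{(a,b)\text{ an edge}}\Diamond\big[\tF(z\wedge b)\wedge\tG(\neg a\to\tG(\tF z\to b))\big]\Big).\label{clock}
\end{gather}
By \eqref{letters}, each instant has a unique letter, true throughout its slice. We identify a set of letters with the set of instants that carry them. By \eqref{phases}, the instants in $P$ come first, then those in $R$, and then those in $\fin$, of which there is at least one.

A \emph{block} is a maximal interval with a constant letter. Suppose that $t$ has letter $a\in R$. Formula \eqref{clock} gives an edge $(a,b)$ and an instant $s>t$ with letter $b$, such that every instant of $[t,s]$ whose letter is not $a$ has letter $b$, as do all later instants up to $s$. So the block of $t$ is immediately followed by a block with letter $b$.

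Let $A\subseteq\Gamma$, and let $S_d\subseteq A$ and $T_d\subseteq\Gamma\setminus A$ be given for finitely many $d$, with the sets $S_d$ pairwise disjoint. Take fresh variables $e,f$ and put $\chi_d:=\tF(e\wedge\neg A)\wedge\tF f\wedge\tG(f\to T_d)$. The \emph{copy formula} for these data is
\[
\bigwedge_d\tG\big(S_d\to\Diamond\chi_d\wedge\Box(\tF e\to\Diamond\chi_d)\big)\ \wedge\ \tG\Box(\Diamond f\wedge\tF f\to f).
\]
The \emph{prompt} copy formula is defined in the same way, after adding the conjunct $\tG(\neg A\to\tG(\tF f\to\neg A))$ to $\chi_d$.

\begin{lem}\label{copy}
Suppose that \eqref{letters} and a copy formula hold at $(t_0,r)$. Let $t_1\le\dots\le t_m$ satisfy $[t_1,t_m]\subseteq A$ and $t_i\in S_{d_i}$. Then there are instants $t_m<s_1\le\dots\le s_m$ with $s_i\in T_{d_i}$. In the prompt case, we may also require that no instant of $A$ comes after an instant outside $A$ within $[t_m,s_m]$.
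\end{lem}
\begin{proof}
There is $u_1$ with $(t_1,u_1)\Vdash\chi_{d_1}$. If $(t_i,u_i)\Vdash\chi_{d_i}$, then the witness of $\tF(e\wedge\neg A)$ is later than $t_m$. So $(t_{i+1},u_i)\Vdash\tF e$, and there is $u_{i+1}\succeq_v u_i$ with $(t_{i+1},u_{i+1})\Vdash\chi_{d_{i+1}}$.

Choose $s_m\ge t_m$ with $(s_m,u_m)\Vdash f$. Given $s_{i+1}$, choose $s\ge t_i$ with $(s,u_i)\Vdash f$. If $s\le s_{i+1}$, put $s_i:=s$. Otherwise $(s_{i+1},u_i)\Vdash\Diamond f\wedge\tF f$, so $f$ holds there, and we put $s_i:=s_{i+1}$. In both cases $s_i\ge t_i$ and $s_i\in T_{d_i}$, so $s_i>t_m$. The last assertion is the additional conjunct at $(t_m,u_m)$.
\end{proof}

Let $\Theta$ be the conjunction of \eqref{letters}--\eqref{clock} and, for all $c,i,j\in\{0,1\}$, the prompt copy formula for
\[
A=R_c,\qquad S_d=R_c^{i,d},\qquad T_d=R_{1-c}^{j,d}\cup\{\fin\}.
\]

\begin{lem}\label{pcp}
Suppose that $\Theta$ holds at $(t_0,r)$ and that
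\begin{enumerate}
\item[(i)] there is no infinite increasing sequence in $R$ whose consecutive members have different letters, and
\item[(ii)] there are arbitrarily long increasing sequences alternating between $R_0$ and $R_1$.
\end{enumerate}
Then the instance has a solution.
\end{lem}
\begin{proof}
By \eqref{clock} and (i), every block in $R$ is followed by only finitely many blocks. By (ii), $R$ is then divided into infinitely many maximal intervals $\cdots<I_2<I_1<I_0$ lying alternately in $R_0$ and $R_1$, each with finitely many blocks. Since consecutive blocks follow the edges, $I_n$ spells a nonempty sequence of indices $l_1,\dots,l_m$. Put $X_n^0:=x_{l_1}\cdots x_{l_m}$ and $X_n^1:=y_{l_1}\cdots y_{l_m}$.

Let $n\ge1$. Apply Lemma~\ref{copy} to one instant from each block of $I_{n+1}$ that contributes a letter to $X_{n+1}^i$. By promptness, the resulting instants precede $I_{n-1}$, so they lie in $I_n$. They lie in distinct blocks, as adjacent letters of $X_{n+1}^i$ differ. Hence $X_{n+1}^i$ is a subword of $X_n^j$ for all $i,j\in\{0,1\}$.

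Taking $i=j$, both sequences $(X_n^i)_n$ are eventually constant. Taking $i\ne j$, their eventual values are subwords of each other, and so are equal.
\end{proof}

\subsection{Forcing infinitely many candidates}

For Noetherian time, take a fresh variable $g$, and put $\gamma_c:=\tF g\wedge\tG(g\to R_c)$ and
\[
\Xi_h:=\Box(\Diamond\gamma_0\wedge\Diamond\gamma_1)\wedge\tG\Box\big(g\to\Box(\tF g\to g)\big).
\]
For Noetherian slices, take pairwise incompatible, satisfiable Boolean formulas $\kappa_a$, for $a\in R$, in fresh variables. Let $\Xi_v$ be the conjunction of
\begin{enumerate}
\item[(a)] $\tG\Box\bigwedge_{a\in R}(a\to\Diamond\tG\kappa_a)$;
\item[(b)] for $c,j\in\{0,1\}$, the prompt copy formula for $A=P_c$, $S_d=\{(c,d)\}$ and $T_d=\{(1-c,\,d+j\bmod2)\}$, where $d\in\{0,1\}$;
\item[(c)] for $c\in\{0,1\}$, the ordinary copy formula for $A=P_c$, $S_d=\{(c,d)\}$ and $T_d=R_d$, where $d\in\{0,1\}$.
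\end{enumerate}

\begin{lem}\label{drive}
Conditions (i) and (ii) hold if time is Noetherian and $\Theta\wedge\Xi_h$ holds at $(t_0,r)$. They also hold if the slices are Noetherian and $\Theta\wedge\Xi_v$ holds at $(t_0,r)$.
\end{lem}
\begin{proof}
In the first case, (i) is immediate. There are $u_0\preceq_v u_1\preceq_v\cdots$ with $(t_0,u_i)\Vdash\gamma_{i\bmod2}$. Suppose that $(s_i,u_i)\Vdash g$. We know that $g$ holds at $u_{i+1}$ at some instant. If that instant is later than $s_i$, then $g$ also holds at $(s_i,u_{i+1})$. We thus find $s_0\ge s_1\ge\cdots$ with $(s_i,u_i)\Vdash g$, and so $s_i\in R_{i\bmod2}$. This gives (ii).

In the second case, suppose that $t_1<t_2<\cdots$ violates (i), and let $a_i$ be the letter of $t_i$. By (a), there are $u_1\preceq_v u_2\preceq_v\cdots$ with $(t_i,u_i)\Vdash\tG\kappa_{a_i}$. All these points belong to the slice at an instant with letter $\fin$, where $u_i$ satisfies $\kappa_{a_i}$. So $u_i\ne u_{i+1}$ for all $i$, and that slice is not Noetherian.

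For (ii), we show that for each $m\ge1$, some interval contained in a set $P_c$ has $m$ instants with alternating bits. For $m=1$, use $t_0$. Given $m$ such instants, (b) and Lemma~\ref{copy} yield two sequences of length $m$ in $P_{1-c}$ with alternating bits, which start with opposite bits. By promptness and \eqref{phases}, both lie in a single interval contained in $P_{1-c}$. Prefixing the earlier of their first members to the other sequence gives $m+1$ instants, as required. Now (ii) follows from (c) and Lemma~\ref{copy}.
\end{proof}

\begin{lem}\label{build}
Suppose that the instance has a solution. Then $\Theta\wedge\Xi_h$ has a model with Noetherian linear time and linear slices, and $\Theta\wedge\Xi_v$ has a model with linear time and Noetherian linear slices.
\end{lem}
\begin{proof}
Let $I_n$ be a finite sequence of instants spelling the solution with letters from $R_{n\bmod2}$. Let $J_n$ be a sequence of $n$ instants in $P_{n\bmod2}$ with alternating bits. For $\Xi_h$ and $\Xi_v$, respectively, we use the flows of time
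\[
J_1+(\cdots+I_1+I_0)+\fin\qquad\text{and}\qquad(J_1+J_2+\cdots)+(\cdots+I_1+I_0)+\fin.
\]
The first is Noetherian.

The vertical order consists of a least point $r$, present from the start, followed by one segment for each of the following: \eqref{clock}, each copy formula, and finally $\Xi_h$ or (a). The auxiliary variables of a formula are false outside its segment. Each point is \emph{born} at some instant, and belongs to the slices from then on.

For \eqref{clock}, a point is born at each $t\in R$, and $z$ holds at it only at the next instant. For (a), a point is born at each $t\in R$, and satisfies $\kappa_a$ forever, where $a$ is the letter of $t$. Both segments are ordered by time of birth, so they have type $\omega^*$, the reverse of $\omega$. The point born for (a) at $t$ is the top of $W^t$, so (a) holds.

For $\Xi_h$, the segment is $u_0<u_1<\cdots$, present from the start, and $g$ holds at $u_n$ only at the first instant of $I_n$. This makes $\Xi_h$ true.

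For a copy formula, a point $u_t$ is born at each $t\in\bigcup_dS_d$. The points born in one maximal interval contained in $A$ form a finite \emph{group}, ordered by time of birth. Arrange the groups so that the segment has type $\omega^*$. Let $e$ hold at $u_t$ only at the first instant after that interval. Let $f$ hold at $u_t$ only at one instant $\phi(u_t)\in T_d$, where $t\in S_d$, chosen as follows.
\begin{itemize}
\item For the formulas in $\Theta$, map the group born in $I_{n+1}$ monotonically into $I_n$. This is possible because the $I_n$ spell a solution. Map a group born in $I_0$ to $\fin$.
\item For (b), map the group born in $J_n$ monotonically into $J_{n+1}$, which contains both alternating bit strings of length $n$.
\item For (c), map the whole segment monotonically into $R$, working downwards from the top.
\end{itemize}
If $t\in S_d$, then $(t,u_t)\Vdash\chi_d$. The points satisfying $\tF e$ at $t$ are those of the current group that have been born so far, and $u_t$ is the highest of them. So the first conjunct of the copy formula holds.

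For the second conjunct, suppose that $u\le w$ both belong to $W^s$ and that $\phi(w)=s\le\phi(u)$. In the prompt cases, $u$ and $w$ are in the same group, since the values of $\phi$ on a group all precede the birth of any later group. In every case monotonicity gives $\phi(u)\le\phi(w)$, so $f$ holds at $(s,u)$.

In the model for $\Xi_v$, every slice is a finite sum of suborders of $\omega^*$, so it is Noetherian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nre}]
Use $\Theta\wedge\Xi_h$ if $\Lh$ is Noetherian, and $\Theta\wedge\Xi_v$ if $\Lv$ is. The orders in Lemma~\ref{build} may be read strictly or reflexively, as the components require. By Lemmas~\ref{pcp}--\ref{build}, the negation of this formula belongs to $\EP$ iff the instance has no solution.
\end{proof}

\section{The canonical model}\label{sec:can}

In Sections~\ref{sec:can}--\ref{sec:ext}, $\lo L$ denotes one of the calculi in the table of Theorem~\ref{main}, and $\Phi,\Psi,\Upsilon,\Omega$ range over its maximal consistent sets. The canonical relations $\prec_h$ and $\prec_v$ are transitive. Each is reflexive if its component is reflexive, and weakly connected if its component is linear~\cite{CZ}. They also have the following properties~\cite[Proposition~5.4]{CFJS}:
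\begin{itemize}
\item[(LC)] if $\Phi\prec_v\Upsilon\prec_h\Upsilon'$, then $\Phi\prec_h\Phi'\prec_v\Upsilon'$ for some $\Phi'$;
\item[(CR)] if $\Phi\prec_v\Upsilon$ and $\Phi\prec_h\Phi'$, then $\Upsilon\prec_h\Upsilon'$ and $\Phi'\prec_v\Upsilon'$ for some $\Upsilon'$.
\end{itemize}

For the rest of this section, $\Lh$ is Noetherian. We need a notion of moving strictly forward. In the reflexive case, the irreflexive part of $\prec_h$ need not satisfy (LC), so we use a slightly larger relation.

\begin{defn}
If $\Lh\supseteq\lo{GL}$, let $\lhd$ be $\prec_h$, and call $\Psi$ \emph{final} for $\varphi$ if $\varphi\wedge\neg\hd\varphi\in\Psi$.

If $\Lh\supseteq\lo{Grz}$, write $\Phi\lhd\Psi$ if each formula in $\Psi$ belongs to some horizontal successor of $\Phi$ other than $\Phi$. Call $\Psi$ \emph{final} for $\varphi$ if $\Psi$ is the unique horizontal successor of $\Psi$ containing $\varphi$.
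\end{defn}

In both cases, $\Phi\lhd\Psi$ implies $\Phi\prec_h\Psi$, and the converse holds if $\Phi\ne\Psi$. The first item below is a well-known maximality principle (see~\cite{Fine,CZ}).

\begin{lem}\label{final}
\begin{enumerate}
\item If $\varphi\in\Phi$, then some $\Psi\succeq_h\Phi$ is final for $\varphi$.
\item If $\Psi$ is final for $\varphi$ and $\Psi\lhd\Omega\preceq_h\Omega'$, then $\varphi\notin\Omega'$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\lo{GL}$, use the L\"ob axiom and transitivity. Suppose that $\Lh\supseteq\lo{Grz}$.

1. By compactness, every chain of successors of $\Phi$ containing $\varphi$ has an upper bound containing $\varphi$. Zorn's lemma gives $\Psi\succeq_h\Phi$ containing $\varphi$ such that $\Omega\prec_h\Psi$ whenever $\Psi\prec_h\Omega$ and $\varphi\in\Omega$. Suppose that such an $\Omega$ differs from $\Psi$, and choose $\psi\in\Psi\setminus\Omega$ implying $\varphi$. By the Grzegorczyk axiom, some $\Psi'\succ_h\Psi$ contains $\psi\wedge\hb(\hd\psi\to\psi)$. Then $\Psi'\prec_h\Psi\prec_h\Omega\prec_h\Psi$, so $\psi\in\Omega$, a contradiction.

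2. The Grzegorczyk axiom and finality give $\hb(\hd\varphi\to\varphi)\in\Psi$. If $\varphi\in\Omega'$, then $\varphi\in\Omega$. By the definition of $\lhd$, this contradicts finality.
\end{proof}

\begin{lem}\label{strictLC}
Let $\Lh\in\{\lo{GL},\lo{Grz}\}$. If $\Phi\prec_v\Upsilon\lhd\Upsilon'$, then $\Phi\lhd\Phi'\prec_v\Upsilon'$ for some $\Phi'$.
\end{lem}
\begin{proof}
If $\Lh=\lo{GL}$, or if $\Phi\lhd\Phi$, this follows from (LC). Otherwise $\lo L$ contains $\lo{Cas}$, and $\Phi$ is final for some formula $\theta$. Hence, for every $\psi$,
\[
\vd(\neg\psi\wedge\hd\psi)\to\hd(\neg\theta\wedge\vd\psi)\ \in\ \Phi.
\]
Let $\chi\in\Upsilon'$. Some horizontal successor $\Omega\ne\Upsilon$ of $\Upsilon$ contains $\chi$. Choose $\psi\in\Omega\setminus\Upsilon$ implying $\chi$. Then $\neg\psi\wedge\hd\psi\in\Upsilon$, and so $\hd(\neg\theta\wedge\vd\chi)\in\Phi$.

Since $\Upsilon'$ is closed under conjunction, some $\Phi'\succ_h\Phi$ contains $\neg\theta$ and $\vd\chi$ for all $\chi\in\Upsilon'$. Then $\Phi'\ne\Phi$ and $\Phi'\prec_v\Upsilon'$.
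\end{proof}

\section{Moments and simulations}\label{sec:mom}

Fix an $\lo L$-consistent formula $\varphi_0$, and let $\Sigma$ be its set of subformulas. The following notions are adapted from~\cite{CFJS}.

A \emph{quasimoment} $\mm$ is a finite tree with a labelling $\ell^\mm$ by types. We require it to be a chain if $\Lv$ is linear. A \emph{simulation} of $\mm$ \emph{at} $\Phi$ is a homomorphism $\sigma$ into the canonical model that sends the root to $\Phi$ and satisfies $\sigma(w)\cap\Sigma=\ell^\mm(w)$ for all $w$. Put $\Sim(\mm):=\langle\mm\rangle(\chi_w)$, where $\chi_w$ is the conjunction of the formulas in $\ell^\mm(w)$ and the negations of the other members of $\Sigma$. Then $\mm$ has a simulation at $\Phi$ iff $\Sim(\mm)\in\Phi$.

A pair $(w,\varphi)$ is a \emph{vertical defect} if $\vd\varphi\in\ell^\mm(w)$, no node strictly above $w$ has $\varphi$ in its label, and, if $\Lv$ is reflexive, $\varphi\notin\ell^\mm(w)$. A \emph{moment} is a quasimoment with no vertical defect. The pair is a \emph{horizontal defect} if $\hd\varphi\in\ell^\mm(w)$ and, if $\Lh$ is reflexive, $\varphi\notin\ell^\mm(w)$.

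A quasimoment $\nn$ is a \emph{successor} of $\mm$ if the tree of $\mm$ is a suborder of that of $\nn$ with the same root, and $\ell^\nn(w)$ follows $\ell^\mm(w)$ for each node $w$ of $\mm$. It \emph{realises} $(w,\varphi)$ if $\varphi\in\ell^\nn(w)$. It \emph{keeps} $(w,\varphi)$ if it realises this pair or $\hd\varphi\in\ell^\nn(w)$.

\begin{lem}\label{insert}
Let $\sigma$ be a simulation of $\mm$, and let $\sigma(w)\prec_v\Psi$. By adding at most one node, we can extend $\mm$ and $\sigma$, without changing the root, so that $\sigma(w')=\Psi$ for some $w'>w$.
\end{lem}
\begin{proof}
If $\Lv$ is not linear, add a child to $w$. Suppose that $\Lv$ is linear and that no node strictly above $w$ is sent to $\Psi$. Insert $w'$ immediately above the highest $u\ge w$ with $\sigma(u)\prec_v\Psi$. Lower nodes are related to $\Psi$ by transitivity, and higher nodes $u'$ satisfy $\Psi\prec_v\sigma(u')$ by weak connectedness.
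\end{proof}

\begin{lem}\label{saturate}
If $\Lv$ is Noetherian, then any quasimoment with a simulation at $\Phi$ extends to a moment with the same root and with a simulation at $\Phi$.
\end{lem}
\begin{proof}
Given a vertical defect $(w,\varphi)$, choose $\Psi\succ_v\sigma(w)$ containing $\varphi\wedge\neg\vd\varphi$ if $\Lv\supseteq\lo{GL}$, or $\varphi\wedge\vb(\vd\varphi\to\varphi)$ if $\Lv\supseteq\lo{Grz}$. Add a node $w'>w$ for $\Psi$ by Lemma~\ref{insert}, and repeat.

From this step on, no node comparable with $w'$, including $w'$ itself, has a vertical defect with formula $\varphi$. So each branch contains at most $|\Sigma|$ new nodes. Each node also receives at most $|\Sigma|$ new children. Hence the process stops.
\end{proof}

\begin{lem}\label{linstep}
Suppose that $\lo L$ contains $\lo{Lin}$ and that $\Sim(\mm)\in\Phi$. Let $(w_i,\varphi_i)$ be a nonempty finite list of pairs with $\hd\varphi_i\in\ell^\mm(w_i)$. Then there are $\Psi\succ_h\Phi$ and a successor $\nn$ of $\mm$ on the same tree, with $\Sim(\nn)\in\Psi$, such that $\nn$ keeps all these pairs and realises at least one.
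\end{lem}
\begin{proof}
In $\lo{Lin}$, substitute $\varphi_i$ for $q_i$ and
\begin{equation}\label{pw}
\bigwedge\{\neg\hd^+\varphi:\hd\varphi\in\Sigma\setminus\ell^\mm(w)\}
\end{equation}
for $p_w$. A simulation of $\mm$ at $\Phi$ witnesses the antecedent. The consequent gives $\Psi\succ_h\Phi$ and a homomorphism $\sigma'$ sending the root to $\Psi$. Put $\ell^\nn(w):=\sigma'(w)\cap\Sigma$.
\end{proof}

\section{Model extraction}\label{sec:ext}

\subsection{Two Noetherian components}

\begin{lem}\label{step}
Let $\Lh,\Lv$ be Noetherian. Suppose that $\Phi$ is final for $\Sim(\mm)$ and that $\delta$ is a horizontal defect of $\mm$. Then there are a set $\Psi$ with $\Phi\lhd\Psi$ and a moment $\nn$ with $\Sim(\nn)\in\Psi$, such that $\nn$ is a successor of $\mm$ and
\begin{enumerate}
\item $\nn$ realises $\delta$, if $\Lh$ is not linear;
\item $\nn$ keeps every horizontal defect of $\mm$, if $\Lh$ is linear.
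\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{saturate}, it suffices to find a quasimoment $\nn$ with these properties. Let $\sigma$ be a simulation of $\mm$ at $\Phi$.

Suppose that $\Lh$ is not linear, and let $\delta=(w,\varphi)$. Choose $\sigma'(w)\succ_h\sigma(w)$ containing $\varphi$. Then $\sigma(w)\lhd\sigma'(w)$, since in the reflexive case $\varphi\notin\sigma(w)$. Extend $\sigma'$ down the path from $w$ to the root by Lemma~\ref{strictLC}, and then upwards to the remaining nodes by (CR). We obtain a homomorphism with $\sigma(u)\prec_h\sigma'(u)$ for all $u$, and with $\Phi\lhd\Psi$, where $\Psi$ is the image of the root. Put $\ell^\nn(u):=\sigma'(u)\cap\Sigma$.

If $\Lh=\lo{GL.3}$, apply Lemma~\ref{linstep} to the list of all horizontal defects.

If $\Lh=\lo{Grz.3}$, take the instance of $\lo{Lin}^*$ for this list, with $\Sim(\mm)$ for $p$ and with $p_w,q_i$ as in Lemma~\ref{linstep}. By finality, the implication in square brackets belongs to $\Phi$, and $\sigma$ witnesses its antecedent. Its consequent gives $\Psi\succ_h\Phi$ and $\nn$ as before, with $\Sim(\mm)\notin\Psi$. Hence $\Psi\ne\Phi$, and so $\Phi\lhd\Psi$.
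\end{proof}

\begin{thm}\label{compN}
If $\Lh,\Lv$ are Noetherian standard logics, then $\lo L=\EP$, and $\lo L$ is complete for its finite expanding frames.
\end{thm}
\begin{proof}
Soundness is Proposition~\ref{sound}. For completeness, we build a tree of instants. Each instant $t$ carries a moment $\mm_t$ and a set $\Phi_t$ that is final for $\Sim(\mm_t)$.

For the root, apply Lemma~\ref{saturate} to a single node whose label contains $\varphi_0$ and comes from a maximal consistent set. Then apply Lemma~\ref{final}(1).

If $\mm_t$ has no horizontal defect, then $t$ is a leaf. Otherwise $t$ receives one child for each horizontal defect if $\Lh$ is not linear, and a single child if it is. For a child $s$, take $\nn$ and $\Psi$ from Lemma~\ref{step}, put $\mm_s:=\nn$, and choose $\Phi_s\succeq_h\Psi$ final for $\Sim(\nn)$.

Suppose that there is an infinite branch. By Theorem~\ref{kruskal}, it contains $t<s$ such that $\mm_t$ maps into $\mm_s$ preserving root, order and labels. Composing with a simulation gives $\Sim(\mm_t)\in\Phi_s$. But $\Phi_t\lhd\Psi\preceq_h\Phi_s$ for some $\Psi$, which contradicts Lemma~\ref{final}(2). By K\"onig's lemma, the tree is finite.

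Take $\mm_t$ as the slice at $t$, read the orders strictly or reflexively according to the components, and read the valuation from the labels. By induction, a formula of $\Sigma$ holds at $(t,w)$ iff it belongs to $\ell^{\mm_t}(w)$. For $\vd$, this is because $\mm_t$ is a moment and has a simulation. For $\hd$, one direction holds because later moments are successors of earlier ones. The other holds because every horizontal defect is realised later. Indeed, in the linear case a defect that is kept but not realised is again a defect, and the last moment has none. So $\varphi_0$ is satisfied.
\end{proof}

\subsection{Two non-Noetherian components}

Here the model may have to be infinite. We build finite approximations and then apply compactness.

\begin{thm}\label{compO}
If $\Lh\in\{\lo{K4.3},\lo{S4.3}\}$ and $\Lv$ is standard and not Noetherian, then $\EC+\lo{Lin}=\EP$.
\end{thm}
\begin{proof}
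Soundness is again Proposition~\ref{sound}. Fix $N$. We construct a finite sequence $\mm_0,\mm_1,\dots$ of quasimoments with simulations, each a successor of the previous one, with $\varphi_0$ in the label of the root of $\mm_0$. Write $\ell_t$ for the labelling of $\mm_t$.

Each instant $t$ receives a rank $\rho(t)\le N$. Each node $w$ of $\mm_t$ receives a rank $\rho_t(w)\le N$, which does not increase with $t$. The first instant and the root have rank $0$. Putting $\rho(t,w):=\max(\rho(t),\rho_t(w))$, we ensure the following whenever $\rho(t,w)<N$:
\begin{enumerate}
\item[(a)] if $\vd\varphi\in\ell_t(w)$, then $\varphi\in\ell_t(w')$ for some $w'>w$ with $\rho_t(w')\le\rho(t,w)+1$;
\item[(b)] if $\hd\varphi\in\ell_t(w)$, then $\varphi\in\ell_s(w)$ for some $s>t$ with $\rho(s)\le\rho(t,w)+1$.
\end{enumerate}

Start with a single node and an empty list of pending triples. At stage $t$, first secure (a). For $j=0,\dots,N-1$ in turn, use Lemma~\ref{insert} to supply witnesses for the nodes with $\rho(t,w)=j$. Give each witness rank $j+1$, unless it already has a smaller rank. Next, add $(w,\varphi,\rho(t,w)+1)$ to the list for every requirement of the form (b) at $t$.

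If the list is empty, stop. Otherwise obtain $\mm_{t+1}$ by applying Lemma~\ref{linstep} to the listed pairs $(w,\varphi)$; nodes inherit their ranks. Let $\rho(t+1)$ be the least third entry of a triple that has been realised, and delete all realised triples. The remaining ones still satisfy $\hd\varphi\in\ell_{t+1}(w)$.

All triples added at stage $t+1$ have third entry greater than $\rho(t+1)$. So if $c_j$ counts the listed triples with third entry $j$, then $(c_1,\dots,c_N)$ decreases lexicographically from each stage to the next. The construction therefore stops, and (b) holds.

Regard the result as a two-sorted first-order structure of instants and nodes. It has the two orders, together with predicates for $\rho(t)\le j$, for $\rho_t(w)\le j$ and for $\varphi\in\ell_t(w)$, where $j\in\mathbb N$ and $\varphi\in\Sigma$. Each instance of (a) and (b) for a fixed bound $j$ on $\rho(t,w)$ is a first-order sentence, true for all large $N$. Take a non-principal ultraproduct over $N$. Keep the instants of finite rank, and let $W^t$ consist of the nodes for which $\rho_t$ is finite.

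This is an expanding frame with linear time. Its slices are partial orders, and they are linear if $\Lv$ is. Read the orders strictly or reflexively according to the components, and read the valuation from the labels. Every diamond in a label has a witness, by (a) and (b). Conversely, if $\varphi$ is in the label of a successor, then the corresponding diamond is in the label of the point, provided it is in $\Sigma$; this first-order property holds in each approximation. By induction, labels agree with truth, so $\varphi_0$ is satisfied.
\end{proof}

\section{Patterns and recursive enumerability}\label{sec:re}

\begin{thm}\label{re}
If $\Lh\in\{\lo{GL},\lo{Grz}\}$ and $\Lv$ is standard and not Noetherian, then $\EP$ is recursively enumerable.
\end{thm}

Replacing $\Diamond$ by $\Diamond^+$ in one coordinate reduces $\lo{Grz}$ to $\lo{GL}$, $\lo{S4}$ to $\lo{K4}$, and $\lo{S4.3}$ to $\lo{K4.3}$. So we assume that $\Lh=\lo{GL}$ and $\Lv\in\{\lo{K4},\lo{K4.3}\}$.

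Call a model for these logics \emph{normal} if it is countable and, in the case of $\lo{K4.3}$, its slices are strict linear orders. Every satisfiable formula has a normal model. Countability comes from the L\"owenheim--Skolem theorem, since a suborder of a Noetherian order is Noetherian. For $\lo{K4.3}$, pass to the generated submodel and fix a linear order on the set of all points of all slices. Then replace each vertical cluster $C$ of reflexive points by $\mathbb N\times C$, ordered lexicographically. This respects the subframe condition, and the projection preserves truth.

Fix a formula $\varphi_0$, and let $\Sigma$ be its set of subformulas. Slices may now contain infinite ascending chains that cannot be dispensed with, so we extend moments by nodes representing such chains.

\begin{defn}
A \emph{pattern} is a finite tree, which is a chain in the case of $\lo{K4.3}$, whose nodes are of two kinds. A \emph{plain} node is labelled by a type, and a \emph{loop} by a nonempty set of types. The \emph{unfolding} $U(a)$ of a pattern $a$ is a strict partial order labelled by types. It is defined from the subpatterns $a_i$ at the children of the root as follows.
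\begin{itemize}
\item A plain root gives one point with its label, placed below the disjoint union of the $U(a_i)$.
\item A loop with label $S$ gives a chain of type $\omega$ running cyclically through $S$, in a fixed order. For $\lo{K4}$, a separate copy of each $U(a_i)$ is placed above each point of this chain. For $\lo{K4.3}$, the unfolding of the child, if any, is placed above the whole chain.
\end{itemize}
The pattern \emph{occurs} at an instant $t$ if there is a homomorphism $U(a)\to W^t$ that sends each point to a point whose type is its label. It is \emph{saturated} if, for each $\vd\varphi\in\Sigma$, a point of $U(a)$ has $\vd\varphi$ in its label iff some point strictly above it has $\varphi$ in its label.
\end{defn}

Saturation can be read off the finite tree, so it is decidable. Write $a\le b$ if there is an injective order-preserving map from $a$ to $b$ that sends plain nodes to plain nodes with the same label, and loops to loops with the same or a larger label. This relation is decidable, and it is a well-quasi-order by Theorem~\ref{kruskal}. By induction on $a$, if $a\le b$, then there is a label-preserving homomorphism $U(a)\to U(b)$. So $a$ occurs wherever $b$ does.

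\begin{lem}\label{bounded}
From $a$ and $\Sigma$ we can compute a number $B(a)$ with the following property. If $a$ occurs at an instant of a normal model, then so does some saturated $b\ge a$ with at most $B(a)$ nodes.
\end{lem}
\begin{proof}
For a pattern that occurs, the right-to-left direction of saturation is automatic. So we only need to provide witnesses.

\emph{The case of $\lo{K4.3}$.} The occurrence of $a$ consists of single points and increasing $\omega$-sequences. For each type realised in the slice, add its last point if there is one. Otherwise add an increasing $\omega$-sequence cofinal among the points of that type. Merge the sequences that have the same downward closure; their union is again an $\omega$-sequence.

After finitely many initial points are discarded, each sequence lies entirely above or entirely below each of the other sequences and single points. Thin each sequence so that it runs cyclically through the types that it realises infinitely often. The result is an occurrence of a saturated $b\ge a$ with at most $|a|+2^{|\Sigma|}$ nodes.

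\emph{The case of $\lo{K4}$.} Let $K(u)$ be the set of types of the successors of $u$. We claim that each $u$ is the image of the root in an occurrence of a saturated pattern with a plain root, whose size is computably bounded in terms of $|K(u)|$ and $\Sigma$. The proof is by induction on $|K(u)|$.

Call $u'\succeq_v u$ \emph{level} if $K(u')=K(u)$. Choose a level point $u_0$ for which the set $S$ of types of its level successors is minimal. Then every level successor of $u_0$ has level successors of exactly the types in $S$. If $S\ne\emptyset$, we thus find level points $u_0\prec_v u_1\prec_v\cdots$ such that the types of $u_1,u_2,\dots$ run cyclically through $S$.

For $\theta\in K(u)\setminus S$, each $u_i$ has a successor of type $\theta$. This successor is not level, so the induction hypothesis applies to it. There are finitely many patterns of bounded size, so one saturated pattern $b_\theta$ with root $\theta$ occurs above infinitely many $u_i$, and hence above all of them. Take a plain root for $u$, a loop labelled $S$ above it, and the $b_\theta$ above the loop. If $S=\emptyset$, omit the loop and use patterns $b_\theta$ occurring above $u_0$. This proves the claim.

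We now prove the lemma by induction on $a$, using only points that are equal to or above points of the given occurrence. If the root is plain, replace the subpatterns at its children using the induction hypothesis. For each $\vd\varphi$ in its label, add a child given by the claim, applied to a witness for $\varphi$. If the root is a loop, do the same at each point of its chain. For each child, and for each formula $\vd\varphi$ in a type of the loop, some resulting pattern occurs above infinitely many points of the chain, and hence above all of them. Use these patterns as the children.
\end{proof}

To \emph{unroll} a loop with label $S$ is to insert immediately below it a chain of plain nodes running once through $S$. For $\lo{K4}$, each new node also receives copies of the subpatterns at the children of the loop. Unrolling does not change the unfolding, up to isomorphism. After finitely many unrollings, any given point of the unfolding is the only point arising from some plain node.

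A \emph{challenge} for $b$ is a triple $(b',w,\varphi)$, where $b'$ is obtained from $b$ by finitely many unrollings, $w$ is a plain node that gives rise to a single point of $U(b')$, and $\hd\varphi$ is in the label of $w$. A \emph{response} is a pattern obtained from $b'$ by replacing each type $\theta$, at each node, by a type $\theta'$ that follows $\theta$, in such a way that the new label of $w$ contains $\varphi$. Each challenge has finitely many responses.

\begin{lem}\label{game}
\begin{enumerate}
\item If $b$ occurs at $t$, then every challenge for $b$ has a response that occurs at some $s\succ_h t$.
\item If $b$ is saturated and every challenge for $b$ has a response that occurs in some normal model, then $b$ occurs in some normal model.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $h\colon U(b')\to W^t$ be an occurrence, and choose $s\succ_h t$ with $(s,h(w))\Vdash\varphi$. At $s$, each point in the range of $h$ has a new type, which follows its old one. We choose the response by induction on $b'$. A plain root receives the new type of its point. If the root is a loop, then for each $\theta$ in its label, choose a new type $\theta'$ taken by infinitely many points of its chain with old type $\theta$. For $\lo{K4}$, also choose for each child a relabelling that occurs above infinitely many points of the chain. Passing to a subchain gives the required occurrence. No choice is involved at $w$, so its new label contains $\varphi$.

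2. Put $U:=U(b)$. Let $x\in U$ have $\hd\varphi$ in its label, and consider a challenge that isolates $x$. Some response occurs in a normal model, at an instant $s$; discard all instants other than $s$ and its successors. By induction on the pattern, $U$ maps homomorphically into the unfolding of the response, sending points labelled $\theta$ to points labelled with the corresponding $\theta'$. We thus obtain a homomorphism $h\colon U\to W^s$ such that the type of each $h(y)$ follows the label of $y$, and $(s,h(x))\Vdash\varphi$.

We may assume that $h$ is the inclusion of a subframe. For $\lo{K4.3}$ this is a matter of renaming, as both orders are strict and linear. For $\lo{K4}$, add a disjoint copy of $U$, with its own order, to every slice. Let $y\in U$ also see all the successors of $h(y)$ in that slice, and give it the valuation of $h(y)$. The slices remain transitive and expanding, and $y$ has the same type as $h(y)$ at every instant.

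Take one such model for each pair $(x,\varphi)$. Place before all of them a new instant with slice $U$, and read its valuation from the labels. The result is a normal model. By induction on formulas, each point of the new slice has its label as its type: saturation handles $\vd$, and the choice of the models handles $\hd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{re}]
Call a finite set $\mathcal C$ of patterns a \emph{certificate} if the following hold.
\begin{enumerate}
\item[(a)] Every pattern consisting of one plain node whose label contains $\varphi_0$ is $\ge$ some member of $\mathcal C$.
\item[(b)] For each $a\in\mathcal C$, every saturated $b\ge a$ with at most $B(a)$ nodes has a challenge all of whose responses are $\ge$ members of $\mathcal C$.
\end{enumerate}
Only finitely many $b$ are involved in (b), and we can search for the challenges. So the existence of a certificate is semi-decidable. We show that there is one iff $\varphi_0$ is unsatisfiable.

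Suppose that $\mathcal C$ is a certificate and that $\varphi_0$ is satisfied in a normal model. By (a), some member of $\mathcal C$ occurs in this model. Since time is Noetherian, there is a maximal instant $t$ at which a member occurs. By Lemma~\ref{bounded}, (b) and Lemma~\ref{game}(1), a member also occurs at some $s\succ_h t$, a contradiction.

Conversely, suppose that $\varphi_0$ is unsatisfiable. The set of patterns that occur in no normal model is upward closed. As $\le$ is a well-quasi-order, it is the upward closure of a finite set $\mathcal C$. Then (a) holds because $\varphi_0$ is unsatisfiable, and (b) holds by Lemma~\ref{game}(2).
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{main} now follows. Item~3 consists of Theorems~\ref{nre}, \ref{compN}, \ref{compO} and~\ref{re}. It implies item~2, since the schemes are recursive. It also implies the positive half of item~1, whose negative half is given by Theorems~\ref{nfaLin} and~\ref{nfaBr}.

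In particular, each of the standard horizontal logics shown in~\cite{CFJS} to give an incomplete commutator with $\lo{GL}$ now either has an explicit axiomatisation or provably has no recursive one. For the logics of Theorem~\ref{re}, the certificates yield an effective proof system, but not one that resembles a familiar modal calculus.

\begin{question}
Do $(\lo{GL}\times\lo{K4})^{\sf e}$ and the other logics of Theorem~\ref{re} have natural axiomatisations in the bimodal language?
\end{question}

Our proofs of non-finite axiomatisability count subformulas, and the formulas $\lambda_k$ use only three variables. This leaves a finer problem open.

\begin{question}
Which of the 24 recursively but not finitely axiomatisable logics can be axiomatised using finitely many propositional variables?
\end{question}

\end{document}
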